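\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\mD}{\mathscr D}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{The spectrum of a third order periodic operator:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: third order operator, periodic coefficients,
multipliers, spectral multiplicity

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Badanin and
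Korotyaev on the operator $i\partial^3+ip\partial+i\partial p+q$ with real,
periodic, locally integrable $p,q$: 1) the operator is self-adjoint and is a
direct integral of operators on one period, 2) its spectrum is the whole line
and is absolutely continuous, 3) the multiplicity is three on a bounded set,
determined by the sign of the discriminant, and is one elsewhere, 4) the
Lyapunov function has no critical points with value in $(-1,1)$. The proof needs
no extension theory, no perturbation theory of operators and no eigenvalue
asymptotics. It also gives an explicit bound for the spectrum of multiplicity
three.
\end{abstract}

\section{Introduction and main results}

Let $p,q$ be real $1$-periodic functions with
$\varkappa=\int_0^1(|p|+|q|)\,dt<\infty$. We study the operator
$H=i\partial^3+ip\partial+i\partial p+q$ in $L^2(\R)$, defined as follows. Call a
function $y$ on $\R$ or on $[0,1]$ \emph{admissible} if $y$, $y'$ and $y''+py$ are
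absolutely continuous on compact intervals. For such $y$ put
\[
Y=(y,\;y',\;y''+py)^\top,\qquad \ell y=i(y''+py)'+ipy'+qy .
\]
Then $Hf=\ell f$ on the domain
\[
\mD(H)=\{f\in L^2(\R): f\text{ is admissible},\ \ell f\in L^2(\R)\}.
\]
Operators of this form enter the Lax pair of the Boussinesq equation, see
McKean \cite{McK}.

There are two classical approaches to periodic differential operators of higher
order. The first computes the spectral matrix from boundary values of the
resolvent, see Dunford--Schwartz \cite[Ch.~XIII]{DS} and Weidmann \cite{W}. The
second, due to Gelfand \cite{G}, reduces the operator to quasi-periodic problems
on one period, see \cite[\S XIII.16]{RS}. Tkachenko \cite{T} used it to obtain
eigenfunction expansions for operators of even order with smoother coefficients.
For smooth coefficients and odd order the spectrum has no gaps, see McGarvey
\cite{McG}; Veliev \cite{V} treats matrix coefficients.

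The spectrum of $H$ for integrable $p,q$ was determined by Badanin and Korotyaev
\cite{BK1}. Their papers \cite{BK2,BK3} deal with high energies and with small
coefficients. Our aim is a simpler proof of the main result of \cite{BK1}, which
is Theorem 1.4 there, together with Proposition 1.1 there (numbers refer to the
arXiv version). Their proof follows Gelfand's approach and tracks each eigenvalue
of the quasi-periodic problem as a function of the quasimomentum $k$. It uses
\begin{itemize}
\item[1)] asymptotics of the multipliers in the complex plane, and counting of
eigenvalues by Rouch\'e's theorem,
\item[2)] the description of self-adjoint extensions by boundary triples,
\item[3)] Kato's theory of analytic families, for eigenvalues and eigenfunctions,
\item[4)] an eigenfunction expansion, to identify $H$ with the direct integral,
\item[5)] the theorems of \cite{RS} on the spectrum of a direct integral.
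\end{itemize}

We keep Gelfand's transform and dispense with all five. Two observations make
this possible. First, the graph of $H$ consists of sequences in one fixed Hilbert
space, subject to a matching condition between neighbours. A Fourier series turns
this condition into the quasi-periodic one, so the domains agree automatically.
Second, for fixed $k$ there are infinitely many eigenvalues $\la$, but for fixed
$\la$ the number $e^{ik}$ is a root of a cubic. We therefore label the Bloch
waves by $\la$ and discard a countable set. Absolute continuity and multiplicity
then come from one change of variable.

For $k\in[0,2\pi)$ let $H(k)$ act as $\ell$ in $L^2(0,1)$ on the domain
\[
\mD(H(k))=\{y\text{ admissible on }[0,1]:\ \ell y\in L^2(0,1),\ Y(1)=e^{ik}Y(0)\}.
\]
By Parseval's identity for Fourier series, the Gelfand transform
\[
(Uf)_k(t)=\sum_{n\in\Z}e^{-ink}f(t+n),\qquad t\in[0,1],
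\]
is unitary from $L^2(\R)$ onto $L^2\big([0,2\pi),\frac{dk}{2\pi};L^2(0,1)\big)$.

\begin{proposition}\label{P}
The operators $H(k)$ are self-adjoint and
$UHU^{-1}=\int_{[0,2\pi)}^\oplus H(k)\frac{dk}{2\pi}$. That is, for
$f,g\in L^2(\R)$ we have $f\in\mD(H)$ and $Hf=g$ if and only if
\[
(Uf)_k\in\mD(H(k)),\qquad H(k)(Uf)_k=(Ug)_k\qquad\text{for almost all }k.
\]
\end{proposition}

The equation $\ell y=\la y+g$ is equivalent to the system
\begin{equation}\label{sys}
Y'=A(t,\la)Y-ig\,e_3,\qquad
A(t,\la)=\begin{pmatrix}0&1&0\\-p&0&1\\ i(q-\la)&-p&0\end{pmatrix},
\end{equation}
where $e_1,e_2,e_3$ is the standard basis of $\C^3$. Let $M(t,\la)$ solve $M'=AM$,
$M(0,\la)=1$. This matrix is continuous in $(t,\la)$ and entire in $\la$, and
$\det M=1$ because $\Tr A=0$. The \emph{multipliers} $\tau_1,\tau_2,\tau_3$ are the
eigenvalues of the \emph{monodromy matrix} $M(1,\la)$, that is, the roots of
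\[
D(\tau,\la)=\det(M(1,\la)-\tau),
\]
repeated according to multiplicity. Define the \emph{Lyapunov functions} and the
\emph{discriminant} by
\[
\Delta_j=\tfrac12(\tau_j+\tau_j^{-1}),\qquad
\rho=(\tau_1-\tau_2)^2(\tau_1-\tau_3)^2(\tau_2-\tau_3)^2 .
\]
Being a polynomial in the coefficients of $D$, the function $\rho$ is entire. Since
$\Delta_j\in[-1,1]$ exactly when $|\tau_j|=1$, we may set
\[
m(\la)=\#\{j:|\tau_j(\la)|=1\}=\#\{j:\Delta_j(\la)\in[-1,1]\}.
\]
The next theorem contains all that we need to know about the multipliers.

\begin{theorem}\label{TM}
i) If $\la\notin\R$, then $m(\la)=0$.

ii) If $\la\in\R$, then either $m(\la)=3$ and $\rho(\la)\le0$, or $m(\la)=1$ and
$\rho(\la)>0$. The second case occurs whenever $|\la|^{1/3}\ge\max\{3,6\varkappa\}$.

iii) The set $\cN=\{\la\in\R:\rho(\la)D(1,\la)=0\}$ has no finite accumulation
points. On each component $I$ of $\R\setminus\cN$ the function $m$ has a constant
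value $m_I$, and the multipliers of modulus one are $e^{ik_{I,j}(\la)}$,
$1\le j\le m_I$. Here $k_{I,j}:I\to(0,2\pi)$ is real analytic and its derivative
has no zeros.
\end{theorem}

We now state the main theorem.

\begin{theorem}[Badanin--Korotyaev]\label{TS}
i) The operator $H$ is self-adjoint, its spectrum is purely absolutely
continuous, and
\begin{equation}\label{sp}
\begin{aligned}
\sigma(H)&=\{\la\in\R:|\tau_j(\la)|=1\text{ for some }j\}\\
&=\{\la\in\R:\Delta_j(\la)\in[-1,1]\text{ for some }j\}.
\end{aligned}
\end{equation}
The multiplicity of the spectrum is $m(\la)$.

ii) We have $\sigma(H)=\R$. The multiplicity is $3$ on the bounded set
$\gS_3=\{\la\in\R:\rho(\la)\le0\}$ and is $1$ outside it. More precisely, $H$ is
unitarily equivalent to multiplication by $\la$ in
\begin{equation}\label{model}
L^2(\R)\oplus L^2(\gS_3)\oplus L^2(\gS_3),
\end{equation}
and $|\la|<27\max\{1,2\varkappa\}^3$ on $\gS_3$.

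iii) If $\la_0\in\R$ is not a branch point of $\Delta_j$ and
$\Delta_j(\la_0)\in(-1,1)$, then $\Delta_j'(\la_0)\ne0$.
\end{theorem}

\noindent{\bf Remarks.}
1) As usual, the multiplicity function of an absolutely continuous operator is
determined up to a null set. The set $\gS_3$ may have isolated points; for $p=q=0$
it is $\{0\}$. The explicit bound for $\gS_3$ is an addition to \cite{BK1}. The
auxiliary asymptotics proved there are not needed, and we do not reprove them.

2) The system \eqref{sys}, the identity \eqref{symp} below and the sign criterion
for $\rho$ are those of \cite{BK1}; a similar discriminant appears in \cite{McK}.
Lemma \ref{loc} is the classical argument for the monotonicity of bands, used in
\cite{DS,T,BK1}. Graphs are a standard tool for direct integrals of unbounded
operators \cite{N}, and matching boundary values across a chain of intervals is
familiar from extension theory, see e.g.\ \cite{Po}.

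3) Rewriting Gelfand's expansion in the variable $\la$ is also an old idea, see
\cite{AG} for the Hill operator. The closest work is \cite{T}. There the
description of the spectrum is taken from \cite{DS}, and the expansion is
preceded by asymptotics of the multipliers, a global description of the bands and
a proof that only finitely many $k$ are exceptional. Here no such preparation is
made: the change of variable itself proves the spectral theorem.

4) Besides elementary facts on linear differential equations, Fourier series and
holomorphic functions, we use only the Hilbert--Schmidt theorem: a compact
self-adjoint operator in a separable Hilbert space has an orthonormal basis of
eigenvectors.

\medskip
Section 2 gives two identities and one estimate for the monodromy matrix.
Theorem \ref{TM} is proved in Section 3. Section 4 treats $H(k)$, and Section 5
contains the proofs of Proposition \ref{P} and Theorem \ref{TS}.

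\section{The monodromy matrix}

Let $\langle y,w\rangle=\int_0^1y\bar w\,dt$, and let $|\cdot|$ denote the operator
norm of a matrix. Fix $\la\in\C$ and $g\in L^2(0,1)$. By variation of constants in
\eqref{sys}, the solution of $\ell y=\la y+g$ with $Y(0)=c$ satisfies
\begin{equation}\label{voc}
y=\Phi_\la c+V_\la g,\qquad Y(1)=M(1,\la)c+B_\la g,
\end{equation}
where $(\Phi_\la c)(t)=e_1^\top M(t,\la)c$ and
\begin{gather*}
(V_\la g)(t)=-i\int_0^te_1^\top M(t,\la)M(s,\la)^{-1}e_3\,g(s)\,ds,\\
B_\la g=-i\int_0^1M(1,\la)M(s,\la)^{-1}e_3\,g(s)\,ds .
\end{gather*}
The kernels are bounded, so $V_\la$ is compact in $L^2(0,1)$ and
$B_\la:L^2(0,1)\to\C^3$ is bounded. The map $\Phi_\la:\C^3\to L^2(0,1)$ is
injective, since $y$ determines $Y$. Taking $g=0$ in \eqref{voc} gives
\begin{equation}\label{ker}
\Ker(H(k)-\la)=\Phi_\la\Ker(M(1,\la)-e^{ik}).
\end{equation}

Next, put
\[
J=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad\text{so that}\qquad
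JA(t,0)=\begin{pmatrix}iq&-p&0\\p&0&-1\\0&1&0\end{pmatrix}
\]
is skew-Hermitian. For admissible $y,w$ with vectors $Y,W$, system \eqref{sys} with
$\la=0$ now yields the Lagrange identity
\begin{equation}\label{lag}
i(W^*JY)'=(\ell y)\,\bar w-y\,\overline{\ell w}.
\end{equation}
If $y,w\in\mD(H(k))$, then $W^*JY$ takes equal values at $0$ and $1$. Hence
\emph{$H(k)$ is symmetric}. If $y,w$ solve $\ell y=\la y$ with the same real $\la$,
then $W^*JY$ is constant. Hence
\begin{equation}\label{symp}
M(1,\la)^*JM(1,\la)=J,\qquad\la\in\R.
\end{equation}

\begin{lemma}\label{tr}
If $\la\in\R$ and $|\la|^{1/3}\ge\max\{3,6\varkappa\}$, then $|\Tr M(1,\la)|>3$.
\end{lemma}

\begin{proof}
Write $\la=z^3$ with real $z$, and let $X(t)=S^{-1}M(t,\la)S$, where
$S=\operatorname{diag}(1,z,z^2)$. Then $X(0)=1$ and
\begin{equation}\label{X}
X'=(zC+Q)X,\qquad C=\begin{pmatrix}0&1&0\\0&0&1\\-i&0&0\end{pmatrix},\qquad
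Q=\frac1z\begin{pmatrix}0&0&0\\-p&0&0\\iq/z&-p&0\end{pmatrix}.
\end{equation}
The matrix $C$ is unitary. Its eigenvalues are the cube roots of $-i$, whose real
parts are $0,\pm\sqrt3/2$. So, with $a=\sqrt3|z|/2$, we have $|e^{tzC}|=e^{at}$ for
$t\ge0$ and $|\Tr e^{zC}|\ge e^a-2$. Also $\int_0^1|Q|\,dt\le\varkappa/|z|\le1/6$.
Iteration of $X(t)=e^{tzC}+\int_0^te^{(t-s)zC}Q(s)X(s)\,ds$ gives
\[
|X(1)-e^{zC}|\le e^a\sum_{n\ge1}\frac{6^{-n}}{n!}=e^a(e^{1/6}-1)<\frac{e^a}5 .
\]
Thus $|\Tr M(1,\la)|=|\Tr X(1)|>\frac25e^a-2>3$, because $e^a\ge e^{3\sqrt3/2}>13$.
\end{proof}

\section{Proof of Theorem \ref{TM}}

The following lemma will be applied both to the quasimomentum and to the Lyapunov
function.

\begin{lemma}\label{loc}
Let $h$ be holomorphic near $\la_0\in\R$. Suppose that $h(\la_0)\in\R$ and that
$h(\la)\notin\R$ for $\la\notin\R$. Then $h'(\la_0)\ne0$, and $h$ is real on a real
neighbourhood of $\la_0$.
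\end{lemma}

\begin{proof}
As $h$ is not constant, $h(\la_0+re^{i\theta})=h(\la_0)+r^n(ce^{in\theta}+O(r))$
for some $n\ge1$ and $c\ne0$. So for all small $r>0$ the function
$\operatorname{Im}h$ changes sign at least $2n$ times on the circle
$|\la-\la_0|=r$. On this circle it can vanish only at $\la_0\pm r$. Therefore
$n=1$, and it vanishes at both points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
i) If $e^{ik}$, $k\in[0,2\pi)$, is a multiplier at $\la$, then by \eqref{ker} $\la$
is an eigenvalue of the symmetric operator $H(k)$. So $\la$ is real.

ii) By \eqref{symp}, $M(1,\la)^{-1}$ is similar to $M(1,\la)^*$. The multipliers,
with their multiplicities, are thus invariant under $\tau\mapsto1/\bar\tau$. As
many lie inside the unit circle as outside, so $m(\la)$ is $3$ or $1$. Since
$\tau_1\tau_2\tau_3=1$,
\[
\rho=r(\tau_1/\tau_2)\,r(\tau_2/\tau_3)\,r(\tau_3/\tau_1),\qquad
r(x)=\frac{(x-1)^2}{x}=x+x^{-1}-2 .
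\]
If $m(\la)=3$, each factor lies in $[-4,0]$, so $\rho\le0$. If $m(\la)=1$, number
the multipliers so that $|\tau_1|=1$, $|\tau_2|\ne1$ and $\tau_3=1/\bar\tau_2$. Then
$\tau_3/\tau_1=\overline{\tau_1/\tau_2}$, and
$\rho=|r(\tau_1/\tau_2)|^2\,r(|\tau_2|^2)>0$. Finally, $m(\la)=3$ implies
$|\Tr M(1,\la)|\le3$, so the last assertion follows from Lemma \ref{tr}.

iii) The entire functions $D(1,\cdot)$ and $\rho$ are not identically zero, by i)
and ii) respectively. This proves the claim about $\cN$. On $I$ the multipliers are
simple, so they can be numbered to be holomorphic near every point of $I$. Suppose
that $|\tau_j(\la_0)|=1$ for some $\la_0\in I$. Near $\la_0$ write $\tau_j=e^{ih}$
with $h$ holomorphic. By i), Lemma \ref{loc} applies to $h$. Hence
$\tau_j'(\la_0)\ne0$, and $|\tau_j|=1$ on a real neighbourhood of $\la_0$. The set
$\{\la\in I:|\tau_j(\la)|=1\}$ is therefore open as well as closed in $I$, so it is
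empty or equal to $I$. In the latter case $\tau_j\ne1$ on $I$ by the definition of
$\cN$, and the argument of $\tau_j$ taken in $(0,2\pi)$ is the required function.
\end{proof}

\noindent{\bf Remark.} In \cite{BK1} the $\tau_j$, and likewise the $\Delta_j$, are
called branches of one three-valued function. We do not use this, but it is
quickly justified. If analytic continuation did not permute the three $\tau_j$
transitively, one of them, say $\tau$, would be entire. It has no zeros, and
\eqref{X} with complex $z$ gives $|\tau|\le e^{|\la|^{1/3}+\varkappa}$ for
$|\la|\ge1$. By Hadamard's factorization theorem $\tau$ is constant. Then either
$|\tau|=1$, or the multipliers for real $\la$ are $\tau,1/\bar\tau,\bar\tau/\tau$.
In both cases a constant of modulus one is a multiplier for all real $\la$, hence
for all $\la$, contrary to i). The three $\Delta_j$ are distinct functions, since
$\Delta_1\equiv\Delta_2$ would give $\tau_1\tau_2\equiv1$ and $\tau_3\equiv1$.

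\section{The operator $H(k)$}

\begin{lemma}\label{fib}
For each $k$ the space $L^2(0,1)$ has an orthonormal basis of eigenfunctions
$\psi_n$ of $H(k)$, with real eigenvalues $\la_n$. For $y,g\in L^2(0,1)$ we have
$y\in\mD(H(k))$ and $H(k)y=g$ if and only if
\begin{equation}\label{diag}
\langle g,\psi_n\rangle=\la_n\langle y,\psi_n\rangle\qquad\text{for all }n.
\end{equation}
In particular, $H(k)$ is self-adjoint.
\end{lemma}

\begin{proof}
By Theorem \ref{TM} i) the entire function $D(e^{ik},\cdot)$ is not identically
zero. Choose a real $\mu$ with $D(e^{ik},\mu)\ne0$. In \eqref{voc} with $\la=\mu$,
the condition $Y(1)=e^{ik}c$ determines $c$ uniquely. So $H(k)-\mu$ is a bijection
of its domain onto $L^2(0,1)$, with inverse
\[
R=V_\mu+\Phi_\mu\big(e^{ik}-M(1,\mu)\big)^{-1}B_\mu .
\]
This operator is compact, injective and symmetric. The Hilbert--Schmidt theorem
gives an orthonormal basis with $R\psi_n=(\la_n-\mu)^{-1}\psi_n$, $\la_n\in\R$. The
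relation $H(k)y=g$ means $y=R(g-\mu y)$, which in this basis is \eqref{diag}.
\end{proof}

\section{The spectrum of $H$}

\begin{proof}[Proof of Proposition \ref{P}]
In view of Lemma \ref{fib}, only the decomposition remains to be proved. Let
$\cG$ be the set of pairs $(y,g)\in L^2(0,1)\oplus L^2(0,1)$ such that $y$ is
admissible on $[0,1]$ and $\ell y=g$. By \eqref{voc},
\[
\cG=\{(y,g):y-V_0g\in\Ran\Phi_0\}.
\]
Since $\Ran\Phi_0$ is three-dimensional, $\cG$ is closed, and the boundary maps
\[
b_0(y,g)=Y(0)=\Phi_0^{-1}(y-V_0g),\qquad b_1(y,g)=Y(1)=M(1,0)Y(0)+B_0g
\]
are bounded from $\cG$ to $\C^3$.

Given $f,g\in L^2(\R)$, let $u_n$ be the restriction of the pair
$(f(\cdot+n),g(\cdot+n))$ to $[0,1]$. The coefficients are periodic, so $(f,g)$
belongs to the graph of $H$ if and only if
\begin{equation}\label{cell}
u_n\in\cG,\qquad b_1u_n=b_0u_{n+1}\qquad\text{for all }n\in\Z.
\end{equation}
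The sequence $(u_n)$ is square summable, and its Fourier series is
$u(k)=\sum_ne^{-ink}u_n=((Uf)_k,(Ug)_k)$. Bounded operators may be applied to this
series term by term. Applying the projection onto $\cG^\perp$, we see that all
$u_n$ lie in $\cG$ if and only if $u(k)\in\cG$ for almost all $k$. In that case
\[
b_1u(k)-e^{ik}b_0u(k)=\sum_{n\in\Z}e^{-ink}(b_1u_n-b_0u_{n+1}).
\]
Hence \eqref{cell} holds if and only if $u(k)\in\cG$ and $b_1u(k)=e^{ik}b_0u(k)$
for almost all $k$. These two conditions define the graph of $H(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
i), ii) Let $\gamma$ run over the countably many pairs $(I,j)$ of Theorem \ref{TM}
iii), and write $I_\gamma=I$, $k_\gamma=k_{I,j}$. Each $k_\gamma$ is a
diffeomorphism of $I_\gamma$ onto an interval $K_\gamma\subset(0,2\pi)$. Denote its
inverse by $\la_\gamma$. For $k\in K_\gamma$ and $\la=\la_\gamma(k)$ the multiplier
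$e^{ik}$ is simple, so by \eqref{ker} the space $\Ker(H(k)-\la)$ is
one-dimensional. Choose a unit vector $\psi_\gamma(k)$ in it, measurably in $k$.
For instance, apply $\Phi_\la$ to the first nonzero column of the adjugate matrix
of $M(1,\la)-e^{ik}$, and normalize.

Exclude those $k$ for which $e^{ik}$ is a multiplier at a point of $\cN$. They form
a countable set. For any other $k$, each eigenvalue of $H(k)$ lies in
$\R\setminus\cN$, where the multipliers are distinct. It therefore equals
$\la_\gamma(k)$ for exactly one $\gamma$ with $k\in K_\gamma$. By Lemma \ref{fib},
the vectors $\psi_\gamma(k)$ with $k\in K_\gamma$ form an orthonormal basis of
$L^2(0,1)$. Parseval's identity for these bases, integrated over $k$, shows that
\[
F:L^2(\R)\to\bigoplus_\gamma L^2\Big(K_\gamma,\frac{dk}{2\pi}\Big),\qquad
(Ff)_\gamma(k)=\langle(Uf)_k,\psi_\gamma(k)\rangle,
\]
is an isometry. It is onto: $(a_\gamma)$ is the image of the function $f$ with
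$(Uf)_k=\sum_{\gamma:\,k\in K_\gamma}a_\gamma(k)\psi_\gamma(k)$.

By Proposition \ref{P} and \eqref{diag}, a pair $(f,g)$ belongs to the graph of $H$
if and only if $(Fg)_\gamma=\la_\gamma\,(Ff)_\gamma$ almost everywhere on
$K_\gamma$, for every $\gamma$. Now change the variable. The map
\[
a(k)\ \longmapsto\ \Big(\frac{|k_\gamma'(\la)|}{2\pi}\Big)^{1/2}a(k_\gamma(\la))
\]
is unitary from $L^2(K_\gamma,\frac{dk}{2\pi})$ onto $L^2(I_\gamma,d\la)$, and turns
multiplication by $\la_\gamma(k)$ into multiplication by $\la$. So $H$ is unitarily
equivalent to multiplication by $\la$, on its maximal domain, in
\[
\bigoplus_\gamma L^2(I_\gamma)=\bigoplus_IL^2(I;\C^{m_I}).
\]
The intervals $I$ fill $\R$ up to the countable set $\cN$. By Theorem \ref{TM} ii),
$m=3$ on $\gS_3$ and $m=1$ on $\R\setminus\gS_3$, so this space is \eqref{model}.
Thus $H$ is self-adjoint and purely absolutely continuous, $\sigma(H)=\R$, and the
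multiplicity is $m$. Both sets on the right of \eqref{sp} equal $\R$, because
$m\ge1$ on $\R$. The bound for $\gS_3$ is the last assertion of Theorem
\ref{TM} ii).

iii) In a small disc around $\la_0$ the function $\Delta_j$ is holomorphic and
$|\Delta_j|<1$. If it is real at a point $\la$ of this disc, then $m(\la)\ge1$, and
$\la$ is real by Theorem \ref{TM} i). Lemma \ref{loc} with $h=\Delta_j$ gives
$\Delta_j'(\la_0)\ne0$.
\end{proof}

\end{document}
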